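# Modular Quantum Neural Networks: Tight Bounds on Efficiency, Security, and Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the cost of running a Quantum Neural Network (QNN) as separate fragments on small devices, and relates that cost to robustness and privacy. For trees with $K$ cuts of dimension $d$, the best known bound for error $\epsilon$ is $\tilde O(d^3K^3/\epsilon^2)$ shots. We reduce it to $O(K^2(\epsilon^{-2}+d^2\epsilon^{-1}+d^3))$ and prove that $\Omega(K^2/\epsilon^2)$ shots are necessary. For every acyclic layout, $(1+o(1))\kappa^2/\epsilon^2$ shots suffice as $\epsilon\to0$, where $\kappa$ is an explicit graph parameter independent of $d$. This constant is exact for single-source layouts and pooling trees. For all other layouts it is optimal within a factor of 27 when the cuts are wide enough. The same analysis gives tight bounds on coherent errors, adversarial perturbations, and the gradient norm that sets the noise in private federated training.

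**Index Terms:** Quantum Neural Networks, Circuit Cutting, Adversarial Robustness, Quantum Federated Learning

## I. Introduction

QNNs of practical size exceed the qubit counts of Noisy Intermediate-Scale Quantum (NISQ) devices. Innan et al. [1] proposed a framework that addresses this through circuit cutting [2], together with careful initialization, noise-aware architecture selection, adversarial testing, and Quantum Federated Learning (QFL). Its support is empirical, and it does not bound the cost or the protection of the resulting models.

A central obstacle is the number of shots. Sampling the optimal decomposition of each of $K$ cut wires of dimension $d$ costs $O((2d-1)^{2K}/\epsilon^2)$ shots [3], and a recent guarantee for gradients through cuts also depends on the product of the decomposition norms [4]. Estimating the fragments separately can do better [5], [6]. In particular, Peng et al. [5] obtain polynomial cost for layouts of bounded contraction complexity. For arbitrary trees, the strongest result we know is the $\tilde O(d^3K^3/\epsilon^2)$ protocol of Harada et al. [7], which controls a bias that accumulates over the cuts.

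We use unbiased estimators, so that variances add in place of biases, and show that the fragments share a single variance budget. The contributions are:

- **Trainability and Scalability:** We improve the bound of [7] by at least a factor of order $K$ in every regime, and by a factor of order $Kd^3$ when $\epsilon\le d^{-2}$, where our bound is optimal. We also determine the high-precision cost for all acyclic layouts, and estimate full gradients at a cost per additional parameter that is independent of the number of cuts.
- **Noise-Aware Architecture Selection:** The parameter $\kappa$ that fixes the cutting cost also fixes the worst-case sensitivity to coherent errors. For a balanced pooling tree, cutting every wire multiplies the asymptotic number of fragment executions by less than 5.83.
- **Security and Privacy:** For a balanced pooling tree of $m$ fragments, the certified radius improves on the standard Lipschitz bound by a factor of order $\sqrt m$. The variance of the privacy noise falls by a factor of order $m/\log m$.

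## II. Methodology

We first fix the model and prove two lemmas used throughout.

**Networks.** A layout is a directed acyclic graph $G$ with $m$ vertices (fragments) and $K$ edges (cut wires). Each wire is a register of qubits of dimension at most $d$. Fragment $v$ is an unknown channel $\Lambda_v$ of arbitrary internal size. It maps its incoming wires $A_v$ to a system $B_v$ consisting of its outgoing wires and one readout qubit. Let $a_v=\dim A_v$, $b_v=\dim B_v$, and $D=\max_v a_vb_v$.

The output $f\in[-1,1]$ is the expectation of $Z^{\otimes m}$ on the readout qubits. This covers all products of fragment observables of norm at most one, as in [7], since an outcome in $[-1,1]$ can be rounded to $\pm1$ without bias. We write $f=F((\Lambda_v)_v)$. The contraction $F$ is multilinear and satisfies $|F((X_v)_v)|\le\prod_v\|X_v\|_\diamond$. A *rotation* is a gate $e^{-i\theta H/2}$ inside a fragment, with $\|H\|\le1$.

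**Protocols.** A *shot* runs one fragment once on a chosen input, possibly entangled with an ancilla, and ends with a finite-outcome measurement. Shots may be chosen adaptively, but only classical information passes between them. Let $T^*(G,d,\epsilon)$ be the least total number of shots that guarantees root-mean-square error at most $\epsilon\le1$ for all networks on $G$. A median of $O(\log(1/\delta))$ repetitions then has error at most $2\epsilon$ with probability $1-\delta$.

**The layout parameter.** Let $S$ be the set of sources, meaning fragments with no incoming wire. Let $\mathrm{An}(v)$ consist of $v$ and its ancestors. For a probability vector $w$ on $S$ and weights $\beta_v\ge0$, define

$$W_v=\sum_{s\in S\cap \mathrm{An}(v)}w_s,\qquad \kappa(G,\beta)=\max_w\sum_v\beta_v\sqrt{W_v}.$$

We write $\kappa$ when all $\beta_v=1$. Clearly $\kappa\le m$, and uniform $w$ gives $\kappa\ge\sqrt m$. An *out-tree* is a tree directed away from its root. A *pooling tree* is a tree directed toward its root.

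The first lemma is related to the covariance decomposition for quantum networks [8] and its use in metrology [9]. Here it yields an experiment on a single fragment, at any depth in the layout.

**Lemma 1 (Variance budget).** *Fix a network, and let $L_v(X)$ be $F$ with $\Lambda_v$ replaced by a linear map $X$. There is one probability vector $w$ for which the following holds for every $v$. There are a pure state $\psi_v$ on $A_v\otimes R_v$, with $\dim R_v\le a_v$, and an observable $M_v$ on $B_v\otimes R_v$, with $\|M_v\|\le1$, such that*

$$L_v(X)=\mathrm{Tr}[M_v(X\otimes\mathrm{id})(\psi_v)]\quad\text{for all }X.$$

*The variance $\sigma_v^2$ of $M_v$ in $(\Lambda_v\otimes\mathrm{id})(\psi_v)$, and every rotation angle $\theta$ in fragment $v$, satisfy*

$$|\partial_\theta f|^2\le\sigma_v^2\le(1-f^2)W_v.\tag{1}$$

*Proof.* Dilate each fragment to a unitary using its own fresh register in the state $|0\rangle$. Let $U$ be the total unitary and $\chi=(U^\dagger Z^{\otimes m}U-f)|0\rangle$. Then $\chi\perp|0\rangle$ and $\|\chi\|^2=1-f^2$.

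Decompose $\chi=\sum_{J\ne\emptyset}\chi_J$ orthogonally, where in $\chi_J$ the registers of the fragments in $J$ are orthogonal to $|0\rangle$ and all others equal $|0\rangle$. For each $J$, choose a source $s(J)\in\bigcup_{u\in J}\mathrm{An}(u)$. Define $w$ by

$$(1-f^2)w_s=\sum_{J:\,s(J)=s}\|\chi_J\|^2,$$

taking any $w$ if $|f|=1$. Put $\chi^v=\sum_{J\subseteq\mathrm{An}(v)}\chi_J$. Since $J\subseteq\mathrm{An}(v)$ implies $s(J)\in\mathrm{An}(v)$, we have $\|\chi^v\|^2\le(1-f^2)W_v$.

Now execute the proper ancestors of $v$ first. They produce a pure state $\psi_v$ on $A_v\otimes C$, where $C$ collects their other outputs and environments. Let $\phi$ be the state after the dilated fragment $v$ acts. The remaining fragments and the readout define an observable $N$ on $B_v\otimes C$ with $\|N\|\le1$.

The vector $\chi^v$ is obtained from $\chi$ by projecting the registers outside $\mathrm{An}(v)$ onto $|0\rangle$. The unitary of $\mathrm{An}(v)$ therefore maps it to $(N-f)\phi\otimes|0\rangle$.

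Let $R_v\subseteq C$ be the Schmidt support of $\psi_v$, and let $M_v$ be the compression of $N$ to $B_v\otimes R_v$. The formula for $L_v$ follows, and

$$\sigma_v=\|(M_v-f)\phi\|\le\|(N-f)\phi\|=\|\chi^v\|.$$

Finally, dilating the operations before and after a rotation separately gives $\|\partial_\theta\phi\|\le1/2$. Hence $|\partial_\theta f|=2|\mathrm{Re}\langle\partial_\theta\phi|(M_v-f)\phi\rangle|\le\sigma_v$. ∎

The second lemma adapts the GHZ probes of quantum metrology [10] to show that the budget can be spent.

**Lemma 2 (Extremal networks).** *For every $G$ and $w$, there is a network with wire dimension at most $2^{|S|}$ and one variable angle $\theta_v$ per fragment such that $|\partial_vf(0)|\ge c\sqrt{W_v}$ for all $v$, with $c=1/\sqrt{27}$. If $w$ is concentrated on one source, or $G$ is a pooling tree, this holds with $c=1$ and single-qubit wires.*

*Proof.* Each source $s$ prepares $|+\rangle$, with basis label $z_s=\pm1$, and applies the phase $e^{-i\sqrt{w_s}z_s/2}$. Every fragment uses CNOT gates to copy the labels of its source ancestors onto its outgoing wires. Put

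$$\xi_v=\sum_{s\in S\cap\mathrm{An}(v)}\sqrt{w_s}\,z_s,\qquad h_v=\mathrm{sgn}(\sin\xi_v).$$

Fragment $v$ applies $e^{-i\theta_vh_v/2}$ and reads out the product of $X$ over the qubits it keeps. The total readout maps $z$ to $-z$, and every phase angle is odd in $z$. For uniform $z$, this gives

$$f(\theta)=\mathbb E_z\cos\Big(\sum_s\sqrt{w_s}z_s+\sum_v\theta_vh_v\Big),\qquad |\partial_vf(0)|=\mathbb E|\sin\xi_v|\prod_{s\notin\mathrm{An}(v)}\cos\sqrt{w_s}.$$

The product is at least $1-\sum_sw_s/2=1/2$. We use $|\sin x|\ge|x|-x^2/\pi$ and Khintchine's inequality $\mathbb E|\xi_v|\ge\sqrt{W_v/2}$ [11]. The slope is then at least $\frac12(\frac1{\sqrt2}-\frac1\pi)\sqrt{W_v}\ge\sqrt{W_v/27}$.

If $w_s=1$, use only the label $z_s$ and replace $\sqrt{w_s}$ by $\pi/2$. Then

$$f(\theta)=-\sin\sum_{v:\,s\in\mathrm{An}(v)}\theta_v.\tag{2}$$

In a pooling tree, let each leaf prepare $|0\rangle$. An internal fragment $v$ applies a unitary that fixes $|0\cdots0\rangle$ and maps $\sum_u\sqrt{W_u/W_v}\,|1_u\rangle$ to $|10\cdots0\rangle$. Here $|1_u\rangle$ excites only the input from $u$, and any unit coefficient vector may be used if $W_v=0$. The fragment keeps only the first qubit. Every fragment then applies $e^{-i\theta_vY/2}$. The root reads out $X$, and the others read out $+1$.

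To first order, the output of $v$ is $|0\rangle+\frac12\alpha_v|1\rangle$, where $\alpha_v=\theta_v+\sum_u\sqrt{W_u/W_v}\,\alpha_u$. Since $f=\alpha_{\rm root}$ to first order, $\partial_vf(0)=\sqrt{W_v}$. ∎

### A. Trainability and Scalability

***Trainability*** requires that gradients preserved by a good initialization remain measurable after cutting. We use randomized snapshots of the fragments, in the spirit of [6].

Choose uniformly random Pauli strings $P$ on $A_v$ and $Q$ on $B_v$. Prepare a uniformly random vector from an eigenbasis of $P$, with eigenvalue $\mu$. Run the fragment and measure $Q$, with outcome $\nu$. The *snapshot* is

$$a_v^2b_v^2\,\mu\nu\,E_{PQ},\qquad E_{PQ}(X)=\mathrm{Tr}(PX)\,Q/b_v.$$

Here $\|E_{PQ}\|_\diamond=1$, and the snapshot has mean $\Lambda_v$ by the Pauli expansion. Put $\gamma=\max_va_v^4b_v^2\le D^4$.

**Lemma 3.** *Let $\hat X_v$ be independent, each the average of $n_v$ i.i.d. maps $\pm a_v^2b_v^2E_{PQ}$ with uniform $(P,Q)$. Suppose the means $X_v$ satisfy $\|X_v\|_\diamond\le1$. Let $F_J$ be $F$ with argument $\hat X_v-X_v$ for $v\in J$ and $X_v$ elsewhere. Then $F(\hat X)-F(X)=\sum_{J\ne\emptyset}F_J$. These terms are centered and orthogonal, and $\mathbb EF_J^2\le\prod_{v\in J}\gamma/n_v$.*

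*Proof.* The expansion and orthogonality follow from multilinearity and independence, as in Hoeffding's decomposition [12]. Averaging contributes the factor $\prod_Jn_v^{-1}$, and centering each independent argument cannot increase a second moment. Thus

$$\mathbb EF_J^2\le\prod_{v\in J}\frac{a_v^2b_v^2}{n_v}\sum_{(P_v,Q_v)_{v\in J}}F\big((E_{P_vQ_v})_{v\in J},(X_v)_{v\notin J}\big)^2.$$

Fix the $P_v$, and put $Q=\bigotimes_JQ_v$ and $b=\prod_Jb_v$. The contraction applies maps of diamond norm at most one to $Q/b$. It therefore equals $\mathrm{Tr}(OQ)/b$ for some $O$ with $\|O\|\le1$ that does not depend on $Q$. Its squares sum over $Q$ to $\mathrm{Tr}(O^2)/b\le1$. There are $\prod_Ja_v^2$ choices of the $P_v$. ∎

**Theorem 1 (Full gradient).** *Suppose each of $p$ trainable parameters enters one Pauli rotation. Then $4\gamma(m^2+p)/\epsilon^2$ shots give unbiased estimates of all $p$ derivatives of $f$, each with variance at most $\epsilon^2$.*

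*Proof.* Take $\lceil3m\gamma/\epsilon^2\rceil$ snapshots of every fragment, shared among all derivatives. For a parameter $\theta_j$ in fragment $v$, take $\lceil3\gamma/\epsilon^2\rceil$ further snapshots at $\theta_j\pm\pi/2$. The sign is uniformly random and multiplies the snapshot. By the parameter-shift rule [13], the mean is $\partial_j\Lambda_v$, which is half the difference of two channels. Insert this average at $v$. Lemma 3 bounds the variance by $\prod_u(1+\gamma/n_u)-1\le e^{2\epsilon^2/3}-1\le\epsilon^2$. ∎

For fragments with bounded boundaries, inverse-polynomial gradients can therefore be resolved with polynomially many shots on any layout.

***Scalability*** is governed by $T^*$. Our main result determines its leading term.

**Theorem 2 (Optimal cutting cost).**

*(a) For every $G$ and $0<\eta\le1/2$, there is an unbiased estimator of $f$ with variance at most $\epsilon^2$ whose number of shots is at most*

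$$(1+7\eta)\frac{\kappa^2}{\epsilon^2}+O\!\left(\frac{D^5m^{5/2}}{\epsilon\sqrt\eta}+\frac{D^6m^3}{\eta^4}\right).$$

*(b) If $d\ge2^{|S|}$, then $\liminf_{\epsilon\to0}\epsilon^2T^*\ge\kappa^2/27$.*

*(c) If $G$ has one source or is a pooling tree, then $\lim_{\epsilon\to0}\epsilon^2T^*=\kappa^2$ for every $d\ge2$. With one source, $T^*\ge(1-2\pi\epsilon)m^2/\epsilon^2$ for every $\epsilon$.*

The upper bound follows the pilot-and-correction pattern of efficient estimation [14]. The lower bound is a van Trees argument [15].

*Proof of (a).* Set

$$n=\Big\lceil\frac{16D^6m^2}{\eta^4}+\frac{3D^5m^{3/2}}{\epsilon\sqrt\eta}\Big\rceil,\qquad t=\frac{\eta\kappa}m,\qquad\lambda=\frac{(1+\eta)\kappa}{(1-\eta)\epsilon^2}.$$

1. Average $n$ snapshots of each fragment, and let $\tilde\Lambda_v$ be a channel nearest to that average in diamond norm. Apply Lemma 1 to this pilot network to obtain $\tilde f$, $\tilde L_v$, $\psi_v$, $M_v$, and $\sigma_v$. Then $\sum_v\sigma_v\le\kappa$.
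2. Run the true fragment $v$ on $\psi_v$ and measure $M_v$, repeating $N_v=\lceil\lambda(\sigma_v+t)\rceil$ times. Call the average $y_v$.
3. Average $n$ fresh snapshots of each fragment to get $\hat\Lambda_v$, and return

$$\hat f=\sum_vy_v+\Big[F(\hat\Lambda)-\sum_v\tilde L_v(\hat\Lambda_v)\Big].$$

Given the pilot, both $y_v$ and $\tilde L_v(\hat\Lambda_v)$ have mean $\tilde L_v(\Lambda_v)$. Hence $\hat f$ is conditionally unbiased, and its two parts are conditionally independent.

Let $e_v=\|\tilde\Lambda_v-\Lambda_v\|_\diamond$. A snapshot has at most $D^2$ coefficients in the basis $E_{PQ}$, each with variance at most $D^2$. Passing to the nearest channel at most doubles the error, so $(\mathbb Ee_v^2)^{1/2}\le2D^3/\sqrt n$.

Since $0\preceq(M_v-\tilde f)^2\preceq4I$, a shot in step 2 has variance at most $\sigma_v^2+2e_v$. The expected conditional variance of $\sum_vy_v$ is thus at most

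$$\frac\kappa\lambda+\frac{4mD^3}{\lambda t\sqrt n}\le\frac{\kappa+mt}{\lambda}=(1-\eta)\epsilon^2.$$

Here we used $\sqrt n\ge4D^3/t^2$, which follows from $\kappa^2\ge m$.

Let $L_v$ refer to the true network. By Lemma 3, the centered bracket is the orthogonal sum

$$\sum_v(L_v-\tilde L_v)(\hat\Lambda_v-\Lambda_v)+\sum_{|J|\ge2}F_J.$$

Telescoping gives $|(L_v-\tilde L_v)(X)|\le\|X\|_\diamond\sum_ue_u$, and a snapshot has diamond norm at most $D^2$. Using $e^x-1-x\le x^2$ for $x=mD^4/n\le1$, the expected variance of the bracket is at most

$$\frac{mD^4}n\cdot\frac{4m^2D^6}n+\Big(\frac{mD^4}n\Big)^2\le\frac{5m^3D^{10}}{n^2}\le\eta\epsilon^2.$$

The protocol uses at most $(1+\eta)\lambda\kappa+m+2mn$ shots, and $(1+\eta)^2/(1-\eta)\le1+7\eta$. ∎

*Proof of (b) and (c).* Take the network of Lemma 2 for a maximizing $w$. A shot on fragment $v$ depends only on $\theta_v$. After purification, its outcome probabilities are $q_x=\langle\phi|E_x|\phi\rangle$, with $\partial_v\phi=-iH\phi/2$. Cauchy–Schwarz gives $(\partial_vq_x)^2\le q_x\langle\phi|HE_xH|\phi\rangle$, so the shot has Fisher information at most one.

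Draw the $\theta_v$ independently with density $r^{-1}\cos^2(\pi\theta_v/2r)$ on $[-r,r]$, which has Fisher information $\pi^2/r^2$. Consider a protocol with error $\epsilon$ and at most $T$ shots, of which $N_v$ go to fragment $v$. Let $\ell_v$ be the $\theta_v$-derivative of the log joint density of the angles and the transcript.

Each shot's score is centered given $\theta$ and the past. Hence the $\ell_v$ are orthogonal and $\mathbb E\ell_v^2\le\mathbb EN_v+\pi^2/r^2$. Integration by parts gives $\mathbb E[(\hat f-f)\ell_v]=g_v$, where $g_v=\mathbb E\,\partial_vf$. Bessel's inequality and Cauchy–Schwarz yield

$$\epsilon^2\ge\sum_v\frac{g_v^2}{\mathbb EN_v+\pi^2/r^2}\ge\frac{(\sum_v|g_v|)^2}{T+m\pi^2/r^2}.$$

Letting $\epsilon\to0$ and then $r\to0$ gives $\liminf\epsilon^2T^*\ge c^2\kappa^2$. Part (a) gives $\limsup\epsilon^2T^*\le\kappa^2$, which proves the asymptotic claims.

With one source, (2) gives $|g_v|\ge1-mr^2/2$. Choosing $r^2=\pi\epsilon/m$ proves the last claim, which is trivial for $\epsilon\ge1/(2\pi)$. ∎

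The protocol needs at most $\log_2a_v$ ancilla qubits at fragment $v$. Any minimal purification of the pilot's marginal on $A_v$ can serve as $\psi_v$, and $\tilde L_v$ then determines $M_v$. The classical work consists of $m$ semidefinite programs and $\mathrm{poly}(m,D)$ contractions of $G$.

The parameter $D$ grows exponentially with a fragment's number of outgoing wires. On out-trees, the setting of [7], this dependence can be removed.

**Theorem 3 (Trees with arbitrary branching).** *On any out-tree, where $m=K+1$, there is an unbiased estimator with variance at most $\epsilon^2$ that uses at most*

$$m^2\left(\frac4{\epsilon^2}+\frac{51d^2}\epsilon+100d^3\right)$$

*shots. It needs no ancillas and measures each cut wire separately.*

The proof is in the Appendix. With Theorem 2(c), it gives $T^*=\Theta(K^2/\epsilon^2)$, with absolute constants, whenever $\epsilon\le\min(d^{-2},1/8)$. The protocol is adaptive, so the exponential lower bound for learning-free cutting in [7] does not apply to it.

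### B. Noise-Aware Design and Architecture Exploration

The fragments are arbitrary channels, so the results above allow any fixed noise inside them, including bit flips, depolarization, and amplitude damping. In that case $f$ is the output of the noisy network. Lemma 1 also controls how far additional coherent errors can move this output. An unwanted gate counts as a rotation with nominal angle zero.

**Theorem 4 (Coherent errors).** *Suppose the absolute changes of the angles in fragment $v$ sum to at most $\beta_v$. Then the new output $f'$ satisfies*

$$|\arcsin f'-\arcsin f|\le\kappa(G,\beta).$$

*To first order in $\beta$, the bound is attained on single-source layouts and pooling trees, and within a factor $\sqrt{27}$ on every layout.*

*Proof.* Along the segment between the two angle vectors, (1) gives $|\dot f|\le\kappa(G,\beta)\sqrt{1-f^2}$. For $0<\zeta<1$, the derivative of $\arcsin(\zeta f)$ is therefore at most $\kappa(G,\beta)$ in absolute value. Integrate and let $\zeta\to1$. For tightness, apply Lemma 2 to a maximizing $w$, and move each angle in the direction of its slope. ∎

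Lipschitz bounds that add the errors gate by gate [16] give $\sum_v\beta_v$. Table I shows when the layout improves on this. It also lists $m^*=\max_{s\in S}|\{v:s\in\mathrm{An}(v)\}|$, which governs privacy.

**Table I.** Layout parameters of common architectures.

| Layout | $\kappa$ | $\kappa^2$ | $m^*$ |
|---|---|---|---|
| One source (chain, out-tree) | $m$ | $m^2$ | $m$ |
| Ring brickwork, width $q$, depth $L\le q$ | $\sqrt q\sum_{j=1}^L\sqrt j$ | $\Theta(mL^2)$ | $L(L+1)/2$ |
| Balanced binary pooling tree | $(1+\sqrt2)(\sqrt{m+1}-1)$ | $<5.83\,m$ | $\log_2(m+1)$ |

In the brickwork layout, each source reaches $j$ of the $q$ fragments in layer $j$. The $W_v$ in that layer sum to $j$, so the layer contributes at most $\sqrt{qj}$, with equality for uniform $w$.

In a pooling tree, Cauchy–Schwarz gives the recursion $\kappa_v=1+(\sum_u\kappa_u^2)^{1/2}$ over the subtrees feeding $v$. For $m=2^{h+1}-1$, this yields $\kappa=\sum_{j=0}^h2^{j/2}$.

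Direct sampling of the uncut network takes $m/\epsilon^2$ fragment executions in the worst case. The asymptotic overhead of cutting is thus at most $\kappa^2/m$, which is constant for balanced pooling trees.

### C. Security and Privacy

#### 1) Certified Adversarial Robustness

Testing against particular attacks, as in [1], does not exclude other attacks. Consider the classifier $\mathrm{sgn}\,f(x)$, with features loaded as rotation angles in any fragments. Suppose that an input perturbation of norm $r$ changes the angles in fragment $v$ by at most $r\beta_v$ in total.

**Corollary 1.** *No perturbation of norm $r<\arcsin|f(x)|/\kappa(G,\beta)$ changes the label.*

*Proof.* Apply Theorem 4, using $\kappa(G,r\beta)=r\kappa(G,\beta)$. ∎

In this normalization, the Lipschitz bound of [17] certifies the radius $|f(x)|/\sum_v\beta_v$. Our radius is never smaller. For equal $\beta_v$, it is larger by a factor of at least $m/\kappa$. Fidelity-based certificates [18] already give a square-root gain when all data enter in an initial product state. Corollary 1 also covers data re-uploaded inside the network.

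#### 2) Privacy in Quantum Federated Learning

Encrypted aggregation hides individual updates but does not limit what the aggregate reveals. Differential privacy does, at a noise level set by the gradient norm. For $p$ parameters, the parameter-shift rule bounds that norm by $\sqrt p$ [19], and related structural bounds appear in [20]. The following bound parallels the Fisher information bound of [9].

Let fragment $v$ contain $p_v$ parameters, each in one rotation, and put $p^*=\max_{s\in S}\sum_{v:\,s\in\mathrm{An}(v)}p_v$.

**Theorem 5.** *The maximum of $\|\nabla f\|_2^2$ over all networks on $G$ is exactly $p^*$.*

*Proof.* By (1), $\|\nabla f\|_2^2\le\sum_vp_vW_v=\sum_sw_s\sum_{v:\,s\in\mathrm{An}(v)}p_v\le p^*$. For equality, use (2) at $\theta=0$ with a maximizing source, and split the rotation in fragment $v$ into $p_v$ rotations. ∎

Suppose a client holds $k$ records and the loss is 1-Lipschitz in $f$. It estimates each record's gradient with separate shots and projects the estimate onto the ball of radius $\sqrt{p^*}$. The true gradient lies in that ball, so the projection cannot increase the error.

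Replacing one record changes the average by at most $2\sqrt{p^*}/k$. For sensitivity $\Delta$, Gaussian noise of variance $\Delta^2/(2\rho)$ gives $\rho$-zero-concentrated differential privacy [21]. A variance of $2p^*/(\rho k^2)$ per coordinate therefore suffices for each update. For equal $p_v$, this is smaller by the factor $m/m^*$ than calibration to $\sqrt p$.

## III. Applications

The healthcare, finance, and transportation tasks discussed in [1] combine many groups of features, which fits a pooling tree with one leaf per group. Consider 64 leaves, so that $m=127$ and $K=126$, with data and parameters spread evenly over the fragments.

Table I gives $\kappa\approx24.9$. The optimal asymptotic cost is about $620/\epsilon^2$ shots, compared with $127/\epsilon^2$ fragment executions without cutting and $16129/\epsilon^2$ for a chain of the same size. The certified radius is more than five times the Lipschitz radius, and the privacy noise variance falls by $127/7\approx18$. These figures are evaluations of the formulas, not experimental results.

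## IV. Conclusion and Outlook

We gave tight guarantees for the efficiency, robustness, and privacy goals of [1]. On trees, they lower the cutting cost from cubic to the optimal quadratic dependence on the number of cuts, and remove the cut dimension from the leading term. On general acyclic layouts, one parameter determines the worst-case high-precision cost up to an absolute constant.

The results have limits. We assume ideal preparation and measurement at the cuts, and the shot lower bounds treat fragments as black boxes. Classical contraction can remain exponential on layouts of large treewidth. The lower-order terms in Theorem 2 are not optimized and dominate at moderate precision. Theorem 1 preserves measurable gradients but does not remove an existing barren plateau. Open problems include the optimal lower-order terms and the exact constant for general layouts.

## Appendix: Proof of Theorem 3

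Learning effective observables from the leaves upward with 2-design probes is due to [7]. We keep those estimates unbiased, analyze their second moments, and add a forward pass and a correction.

Define $O_v=\Lambda_v^\dagger(Z\otimes\bigotimes_uO_u)$, where $u$ ranges over the children of $v$. Then $\|O_v\|\le1$ and $O_{\rm root}=f$.

For a child $u$ of $v$, let $\Phi_u$ apply $\Lambda_v$ and then trace out the readout against $Z$ and each sibling wire $u'$ against $O_{u'}$. Put $t_{\rm root}=1$ and $t_u=\Phi_u(t_v)$. Since $\|\Phi_u\|_\diamond\le1$, we have $\|t_u\|_1\le1$.

Set $n=\lceil32md^3+17md^2/\epsilon\rceil$ and $\alpha=1+2d^3/n$, so that $\alpha^m\le2$. Let $|v|$ be the number of vertices in the subtree of $v$.

For a uniformly random stabilizer state $\psi$ in dimension $a\le d$, put $\Gamma=a((a+1)\psi-I)$. The 2-design identity $\mathbb E[\mathrm{Tr}(H\psi)\psi]=(H+\mathrm{Tr}(H)I)/(a(a+1))$ gives, for Hermitian $H$,

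$$\mathbb E[\mathrm{Tr}(H\psi)\Gamma]=H,\qquad\mathbb E\,\Gamma^2\preceq2d^3I,\qquad\mathbb E\,[\mathrm{Tr}(H\Gamma)]^2\le2d^2\|H\|_2^2.\tag{3}$$

**Step 1: Backward pass.** Process children before parents. Run $v$ on a random $\psi$, measure $Z$ on the readout, and measure the estimate $\hat O_u$ on each outgoing wire. Let $x$ be the product of the outcomes, and let $\hat O_v$ be the average of $x\Gamma$ over $n$ shots.

Given the children's data, $\hat O_v$ has mean $\bar O_v=\Lambda_v^\dagger(Z\otimes\bigotimes_u\hat O_u)$. Disjoint subtrees have independent data, so $\mathbb E\hat O_v=O_v$. We claim that

$$\mathbb E\hat O_v^2\preceq\alpha^{|v|}I.\tag{4}$$

Put $C_v=\Lambda_v^\dagger(I\otimes\bigotimes_u\hat O_u^2)$. By induction and independence, $\mathbb EC_v\preceq\alpha^{|v|-1}I$. Hence $\mathbb Ex^2\le\alpha^{|v|-1}$ for every fixed input. Kadison's inequality gives $\bar O_v^2\preceq C_v$. Then $\mathbb E\hat O_v^2\preceq\mathbb E\bar O_v^2+\mathbb E[x^2\Gamma^2]/n$ and (3) prove (4).

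Write $\Xi_v=\hat O_v-\bar O_v$. Let $\tau$ be a Hermitian operator on $R\otimes A_v$, for any system $R$, that is independent of the data in the subtree of $v$. Expanding in an orthonormal Hermitian basis on $R$ and using (3) gives

$$\mathbb E\|\mathrm{Tr}_{A_v}(\tau\Xi_v)\|_2^2\le\frac{2d^2\alpha^{|v|-1}}n\,\mathbb E\|\tau\|_2^2.\tag{5}$$

**Step 2: Error propagation.** Let $J$ be the roots of disjoint subtrees with $k$ vertices in total. For a fixed Hermitian $\omega$ on $R\otimes\bigotimes_{u\in J}A_u$, we claim that

$$\mathbb E\Big\|\mathrm{Tr}_J\Big[\Big(\bigotimes_{u\in J}\hat O_u-\bigotimes_{u\in J}O_u\Big)\omega\Big]\Big\|_2^2\le\frac{4kd^2}n\|\omega\|_1^2.\tag{6}$$

Switch the $k$ vertices from the exact recursion to their estimates one at a time, children first. Switching $v$ changes the contraction by $\mathrm{Tr}_{A_v}(\tau_v\Xi_v)$, where $\tau_v$ is a partial trace of $H\omega_v$. Here $\omega_v$ results from $\omega$ by applying the other unswitched fragments and their readouts, so it is deterministic and $\|\omega_v\|_1\le\|\omega\|_1$. The operator $H$ is the tensor product of the estimates at the roots of the maximal switched subtrees outside that of $v$.

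Cauchy–Schwarz and (4) give

$$\mathbb E\|\tau_v\|_2^2\le\mathbb E\|H\omega_v\|_1^2\le\|\omega_v\|_1\,\mathrm{Tr}\big(|\omega_v|\,\mathbb EH^2\big)\le\alpha^{m-|v|}\|\omega\|_1^2.$$

The changes are martingale differences, so summing (5) proves (6).

From now on, let $\tau_v$ refer to the case $J=\{\mathrm{root}\}$ and $\omega=1$. Then $\mathbb E\tau_v=t_v$, and $\tau_v-t_v$ itself has the form in (6) with $R=A_v$. Therefore

$$\hat O_{\rm root}-f=\sum_v\mathrm{Tr}(\tau_v\Xi_v),\qquad\mathbb E\|\tau_v-t_v\|_2^2\le\frac{4md^2}n.\tag{7}$$

**Step 3: Forward pass.** Run a second, independent backward pass to obtain $\hat O'_v$. Set $\hat t_{\rm root}=1$. For each child $u$ of $v$, let $\hat t_u$ be the average of $n$ repetitions of the following experiment, or zero if $\hat t_v=0$.

1. Sample an eigenvector of $\hat t_v$ with probability proportional to the absolute eigenvalue, and run $v$ on it.
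2. Measure $Z$ on the readout and $\hat O'_{u'}$ on the sibling wires. Let $x$ be the product of the outcomes.
3. Measure wire $u$ in a random stabilizer basis, with outcome state $\varphi$.
4. Record $\pm\|\hat t_v\|_1\,x\,((a_u+1)\varphi-I)$, with the sign of the sampled eigenvalue.

The last factor is the unbiased classical shadow [22] and has trace norm at most $2d$.

For each non-root vertex $j$ on the path to $u$, with parent $j^-$, put $\delta_j=\hat t_j-\Phi_j(\hat t_{j^-})$. Then $\hat t_u-t_u=\sum_j\Psi_j(\delta_j)$, where $\Psi_j$ composes the later maps $\Phi$ on the path. The sibling subtrees for different $j$ are disjoint, so the $\delta_j$ are martingale differences.

Each $\delta_j$ is the sum of the error due to the sibling estimates and conditionally centered shot noise. Let the sibling subtrees of $j$ have $k_j$ vertices. Applying (6) to the first part and $\mathbb Ex^2\le2$ to the second gives

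$$\mathbb E\|\Psi_j(\delta_j)\|_2^2\le\frac{(4k_j+8)d^2}n\,\mathbb E\|\hat t_{j^-}\|_1^2.$$

Assume inductively that $\mathbb E\|\hat t_{j^-}\|_1^2\le4$ along the path. Since $\sum_j(k_j+1)\le m$,

$$\mathbb E\|\hat t_u-t_u\|_2^2\le32md^2/n.\tag{8}$$

Then $(\mathbb E\|\hat t_u\|_1^2)^{1/2}\le1+\sqrt{32md^3/n}\le2$, which closes the induction.

Let $\tilde t_u$ be the Hilbert–Schmidt projection of $\hat t_u$ onto the Hermitian trace-norm unit ball. This convex set contains $t_u$, so (8) also holds for $\tilde t_u$.

**Step 4: Correction.** For each $v$, take $N=\lceil4m/\epsilon^2\rceil$ further shots. Sample the input from $\tilde t_v$ as in Step 3, and measure as in Step 1, using the estimates of the first pass. Let $y_v$ be the average of $\pm\|\tilde t_v\|_1x$. Its conditional mean is $\mathrm{Tr}(\tilde t_v\bar O_v)$, and its expected conditional variance is at most $2/N$. Return

$$\hat f=\hat O_{\rm root}+\sum_v\big(y_v-\mathrm{Tr}(\tilde t_v\hat O_v)\big).$$

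By (7),

$$\hat f-f=\sum_v\mathrm{Tr}\big[(\tau_v-\tilde t_v)\Xi_v\big]+\sum_v\big(y_v-\mathrm{Tr}(\tilde t_v\bar O_v)\big).$$

Given the data of Step 3, these $2m$ terms are martingale differences, so $\hat f$ is unbiased. The operator $\tau_v-t_v$ is centered and independent of $\tilde t_v$, so (7) and (8) give $\mathbb E\|\tau_v-\tilde t_v\|_2^2\le36md^2/n$. By (5),

$$\mathrm{Var}\,\hat f\le\frac{144m^2d^4}{n^2}+\frac{2m}N\le\epsilon^2.$$

The protocol uses at most $3mn+mN$ shots, which is within the stated bound. ∎

## References

[1] N. Innan, M. Kashif, A. Marchisio, M. Bennai, and M. Shafique, "Next-generation quantum neural networks: Enhancing efficiency, security, and privacy," arXiv:2507.20537, 2025.

[2] A. Marchisio, E. Sychiuco, M. Kashif, and M. Shafique, "Cutting is all you need: Execution of large-scale quantum neural networks on limited-qubit devices," arXiv:2412.04844, 2024.

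[3] L. Brenner, C. Piveteau, and D. Sutter, "Optimal wire cutting with classical communication," arXiv:2302.03366, 2023.

[4] S. Drăgoi, M. Gragera Garcés, and L. Pira, "Structural conditions for distributed quantum advantage," arXiv:2610.04393, 2026.

[5] T. Peng, A. W. Harrow, M. Ozols, and X. Wu, "Simulating large quantum circuits on a small quantum computer," *Phys. Rev. Lett.* 125, 150504, 2020.

[6] D. T. Chen, Z. H. Saleem, and M. A. Perlin, "Quantum circuit cutting for classical shadows," arXiv:2212.00761, 2022.

[7] H. Harada, K. Wada, N. Yamamoto, and S. Endo, "Learning enables exponential-to-polynomial sampling overhead scaling in quantum divide-and-conquer for tree-structured circuits," arXiv:2512.19623, revised version.

[8] J. Åberg, R. Nery, C. Duarte, and R. Chaves, "Semidefinite tests for quantum network topologies," *Phys. Rev. Lett.* 125, 110505, 2020.

[9] Y. Yang, B. Yadin, and Z.-P. Xu, "Quantum-enhanced metrology with network states," arXiv:2307.07758, 2023.

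[10] V. Giovannetti, S. Lloyd, and L. Maccone, "Quantum metrology," *Phys. Rev. Lett.* 96, 010401, 2006.

[11] S. J. Szarek, "On the best constants in the Khinchin inequality," *Studia Math.* 58, 197–208, 1976.

[12] W. Hoeffding, "A class of statistics with asymptotically normal distribution," *Ann. Math. Statist.* 19, 293–325, 1948.

[13] K. Mitarai, M. Negoro, M. Kitagawa, and K. Fujii, "Quantum circuit learning," *Phys. Rev. A* 98, 032309, 2018.

[14] P. J. Bickel, C. A. J. Klaassen, Y. Ritov, and J. A. Wellner, *Efficient and Adaptive Estimation for Semiparametric Models*, Johns Hopkins Univ. Press, 1993.

[15] R. D. Gill and B. Y. Levit, "Applications of the van Trees inequality: A Bayesian Cramér–Rao bound," *Bernoulli* 1, 59–79, 1995.

[16] J. Berberich, D. Fink, and C. Holm, "Robustness of quantum algorithms against coherent control errors," arXiv:2303.00618, 2023.

[17] J. Berberich, D. Fink, D. Pranjić, C. Tutschku, and C. Holm, "Training robust and generalizable quantum models," arXiv:2311.11871, 2023.

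[18] M. Weber, N. Liu, B. Li, C. Zhang, and Z. Zhao, "Optimal provable robustness of quantum classification via quantum hypothesis testing," *npj Quantum Inf.* 7, 76, 2021.

[19] H. M. Ngo et al., "Q-ShiftDP: A differentially private parameter-shift rule for quantum machine learning," arXiv:2602.02962, 2026.

[20] T. Sedrakyan, F. Grosshans, and E. Kashefi, "Private training in quantum machine learning," arXiv:2606.29293, 2026.

[21] M. Bun and T. Steinke, "Concentrated differential privacy: Simplifications, extensions, and lower bounds," in *Proc. TCC*, 2016.

[22] H.-Y. Huang, R. Kueng, and J. Preskill, "Predicting many properties of a quantum system from very few measurements," *Nat. Phys.* 16, 1050–1057, 2020.
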